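\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{microtype}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\title[Sharp spread bounds for Delaunay edges and convex hulls]{Sharp spread bounds for Delaunay edges and convex hulls in higher dimensions}
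\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Delaunay triangulations, spread, convex polytopes, upper bound theorem}

\begin{document}
\begin{abstract}
For every $d\ge4$, we show that the Delaunay triangulation of a set of spread $\Delta$ in $\R^d$ has at most $C_d\Delta^{2d-3}$ edges, and that this order is attained. This disproves the conjecture of Erickson \cite{E2} that the triangulation has $O(\Delta^d)$ faces, and shows that the worst case in $\R^4$ has order $\Delta^5$. We also construct sets in $\R^d$ with $c_d\Delta^{\lfloor d^2/4\rfloor+1}$ Delaunay faces. For integer points in general position with coordinates bounded by $M$, we prove that the convex hull has at most
\[
C_{d,\eps}M^\eps\Delta^{\lfloor d^2/4\rfloor}
\]
faces for every $\eps>0$, where the exponent of $\Delta$ is optimal. Consequently, the worst-case Delaunay complexity for coordinates with $O(\log\Delta)$ bits is $\Delta^{d^2/4+O(d)}$.
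\end{abstract}

\maketitle

\section{Introduction}

The \emph{spread} of a finite set $P\subset\R^d$ is its diameter divided by the least distance between two of its points. We say that $P$ is in \emph{general position} if $|P|\ge d+1$ and no $d+1$ of its points lie on a hyperplane. It is \emph{generic} if, in addition, $|P|\ge d+2$ and no $d+2$ of its points lie on a sphere. A \emph{Delaunay face} is a nonempty affinely independent set $\tau\subset P$ on the boundary of a closed ball of positive radius that contains no other point of $P$. We call this an \emph{empty ball} of $\tau$. The Delaunay faces of a generic set form its Delaunay triangulation. Let $\cD_d(\Delta)$ and $\cE_d(\Delta)$ be the largest numbers of Delaunay faces and of Delaunay edges of a generic set of spread at most $\Delta$ in $\R^d$. Subscripts on constants list the parameters on which they depend, and in lower bounds $\Delta$ is large in terms of $d$.

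A set of spread $\Delta$ has at most $C_d\Delta^d$ points. Hence $\cD_2(\Delta)\asymp\Delta^2$ by Euler's formula, and the upper bound theorem of McMullen \cite{McM} gives $\cD_d(\Delta)\le C_d\Delta^{d\lceil d/2\rceil}$. In dimension three, Erickson \cite{E1} proved $\Delta^3\lesssim\cD_3(\Delta)\lesssim\Delta^4$, and he later showed that the lower bound is the correct one \cite[Theorem~3.1]{E2}. He conjectured that
\begin{equation}\label{eq:conjecture}
\cD_d(\Delta)\le C_d\Delta^d
\end{equation}
in every dimension \cite[Sections~2.1 and~6]{E2}. A volume count gives this bound for triangulations with vertices in $\{1,\ldots,\Delta\}^d$. The estimates of Amenta, Attali, and Devillers \cite{AAD} give it for well-distributed samples of a fixed polyhedron. Our first theorem shows that \eqref{eq:conjecture} is false for every $d\ge4$, already for the edges, and finds the correct order for them.

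\begin{maintheorem}\label{thm:edges}
For every $d\ge4$,
\begin{equation}\label{eq:edges}
c_d\Delta^{2d-3}\le\cE_d(\Delta)\le C_d\Delta^{2d-3}.
\end{equation}
Moreover, $\cD_4(\Delta)\asymp\Delta^5$.
\end{maintheorem}

The upper bound adapts the idea by which Mukherjee \cite{Muk} proved the covering conjecture of Han and Lu \cite{HL}. He gives each ball a boundary point that the other balls exclude, and takes the spherical midpoint of the direction of this point and a reflected normal. These midpoints are separated whatever the radii, so one packing of the sphere treats all scales together. Empty balls exclude one another's vertices in the same way, and their radii are not controlled by $\Delta$. We turn Delaunay edges into edges of a polytope inscribed in $S^d$, mark many points on each edge, and record the direction of the midpoint of a marked point and the outer normal. Lemma~\ref{lem:twoedges}, which takes the place of the two-ball lemma of \cite{Muk}, implies that edges with nearly equal midpoint directions nearly meet and lie close to a flat of codimension two. One packing of $S^d$ then counts them.

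The sum of a point and its normal was used earlier by Minty \cite{Min} and Dudley \cite{Dud}. The near coplanarity of nearly concurrent Delaunay edges in $\R^3$ is due to Erickson \cite[Section~3.1]{E2}, who derived it from depth orders.

Faces with more vertices can be far more numerous.

\begin{maintheorem}\label{thm:faces}
Let $d\ge3$ and $1\le q\le\lceil d/2\rceil$. There is a generic set in $\R^d$ with spread at most $\Delta$, at least $c_d\Delta^d$ points, and at least $c_d\Delta^{q(d-q)+1}$ Delaunay faces with $q$ vertices. In particular,
\begin{equation}\label{eq:faces}
\cD_d(\Delta)\ge c_d\Delta^{\lfloor d^2/4\rfloor+1}.
\end{equation}
\end{maintheorem}

Thus $n$ points with spread $O(n^{1/d})$, the least order possible, can have $cn^{5/4}$ Delaunay faces in $\R^4$ and more than $n^{d/4}$ in $\R^d$. In $\R^3$ such sets have $O(n)$ faces \cite{E2}. Like the helix of \cite{E1}, our sets lie near a cylinder. The heights along its axis decrease geometrically, as in the lexicographic liftings that Padrol \cite{Pad} and Gonska and Padrol \cite{GP} use to build neighborly polytopes and Delaunay triangulations. The additional requirement here is to keep the points separated.

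Erickson \cite[Section~6]{E2} also asked for the worst-case complexity of the convex hull of $n$ points of spread $\Delta$ in $\R^4$. He gave a lower bound of order $n\Delta$ for $\Delta\le n$, and noted that only the upper bound $O(n^2)$ was known. For coordinates of polynomial size, we determine the exponent of $\Delta$ in every dimension. We identify proper faces of a simplicial polytope with their vertex sets. If $\cF$ is a family of $q$-element sets, $\partial\cF$ denotes the family of their $(q-1)$-element subsets.

\begin{maintheorem}\label{thm:hull}
Let $d\ge2$ and $\eps>0$. Let $P\subset\Z^d\cap[-M,M]^d$ be in general position and have spread at most $\Delta$. For $1\le q\le d/2$, every family $\cF$ of faces of $\conv P$ with $q$ vertices satisfies
\begin{equation}\label{eq:shadow}
|\cF|\le C_{d,\eps}M^\eps\Delta^{d-2q+1}|\partial\cF|.
\end{equation}
The total number of faces of $\conv P$ is at most
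\begin{equation}\label{eq:hull}
C_{d,\eps}M^\eps\Delta^{\lfloor d^2/4\rfloor}.
\end{equation}
The exponent in \eqref{eq:hull} is optimal: there are generic sets as above, with $M\le\Delta^{C_d}$, whose convex hulls have at least $c_d\Delta^{\lfloor d^2/4\rfloor}$ faces.
\end{maintheorem}

For $n$ points in $\R^4$, \eqref{eq:shadow} gives $C_\eps M^\eps n\Delta$ faces, which matches Erickson's lower bound up to the factor $M^\eps$. The proof combines a second exclusion argument with a stopping time over Macbeath regions \cite{Mac} of the dual cone. Ewald, Larman, and Rogers \cite{ELR} used such regions to study segments in the boundary of a convex body, and Arya, da Fonseca, and Mount \cite{AFM} arranged them in hierarchies.

Corollary~\ref{cor:delaunay} deduces that $d^2/4$ is the leading term of the Delaunay exponent for coordinates of polynomial size. We do not determine the exact exponent of $\cD_d$ for $d\ge5$, and we do not know whether the factor $M^\eps$ can be removed from Theorem~\ref{thm:hull}.

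The three theorems are proved in order in Sections~\ref{sec:edges}, \ref{sec:faces}, and~\ref{sec:hull}.

\section{The sharp edge bound}\label{sec:edges}

\subsection{Two standard reductions}

By the Dehn--Sommerville relations \cite{Kle}, the number of faces of a simplicial $(m-1)$-sphere is at most $C_m$ times the number of its faces with at most $\lfloor m/2\rfloor$ vertices. A Delaunay triangulation in $\R^d$ becomes a simplicial $d$-sphere when its boundary is joined to one new vertex. Writing $N_q$ for the number of Delaunay faces with $q$ vertices, we obtain
\begin{equation}\label{eq:DS}
\sum_{q=1}^{d+1}N_q\le C_d\sum_{q=1}^{\lceil d/2\rceil}N_q .
\end{equation}

The inverse stereographic projection
\[
\s{\sigma}:\R^m\to S^m,\qquad \sigma(x)=\frac{(2x,|x|^2-1)}{|x|^2+1},
\]
is bi-Lipschitz on bounded sets.

\begin{lemma}\label{lem:stereo}
If $\tau$ is a Delaunay face of $P\subset\R^m$, then $\sigma(\tau)$ is affinely independent, and some nonconstant affine function on $\R^{m+1}$ vanishes on $\sigma(\tau)$ and is positive on $\sigma(P\setminus\tau)$.
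\end{lemma}

\begin{proof}
If $\Phi$ is a linear combination of $1,x_1,\ldots,x_m,|x|^2$, then $\Phi(x)/(1+|x|^2)$ is an affine function of $\sigma(x)$. Affine functions $\Phi$ take arbitrary values on $\tau$, which gives the first assertion. For the second, take $\Phi(x)=|x-c|^2-r^2$, where $c$ and $r$ are the center and radius of an empty ball of $\tau$.
\end{proof}

\subsection{An angular estimate for two edges}

Let $Q$ be a convex subset of the closed unit ball of $\R^{d+1}$, and fix $o\in Q$. A \emph{contact pair} $(x,\nu)$ consists of a point $x\in Q$ and a unit vector $\nu$ with $\nu\cdot(p-x)\le0$ for all $p\in Q$. Its \emph{midpoint direction} is
\begin{equation}\label{eq:midpoint}
\omega(x,\nu)=\frac{x-o+\nu}{|x-o+\nu|}\in S^d.
\end{equation}
The denominator lies in $[1,3]$, because $\nu\cdot(x-o)\ge0$.

\begin{lemma}\label{lem:twoedges}
Let $(x,\nu)$ and $(x',\nu')$ be contact pairs with midpoint directions $\omega$ and $\omega'$. Then
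\begin{equation}\label{eq:separation}
\max\{|x-x'|,|\nu-\nu'|\}\le12\,|\omega-\omega'|.
\end{equation}
If $x$ lies in the middle third of a segment $[a,b]\subset Q$, then
\begin{equation}\label{eq:flat}
|\nu'\cdot(a-b)|\le3\,|x-x'|\,|\nu-\nu'|.
\end{equation}
\end{lemma}

\begin{proof}
The two exclusions are
\begin{equation}\label{eq:exclusions}
\nu\cdot(x'-x)\le0,\qquad \nu'\cdot(x-x')\le0.
\end{equation}
Write $y=x-o+\nu=s\omega$ and $y'=x'-o+\nu'=s'\omega'$. Adding the exclusions gives $(x-x')\cdot(\nu-\nu')\ge0$, so
\[
|x-x'|^2+|\nu-\nu'|^2\le|y-y'|^2.
\]
To prove \eqref{eq:separation}, we may assume $s\le s'$. The first exclusion gives $\nu\cdot y'\le\nu\cdot y$, and therefore
\[
(s'-s)\,\nu\cdot\omega\le s'\,\nu\cdot(\omega-\omega')\le3|\omega-\omega'|.
\]
Since $\nu\cdot\omega\ge1/3$, we get $|y-y'|\le s|\omega-\omega'|+(s'-s)\le12|\omega-\omega'|$.

For \eqref{eq:flat}, consider $\psi(p)=\nu'\cdot(x'-p)$, which is affine and nonnegative on $Q$. Then
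\[
|\psi(a)-\psi(b)|\le\max\{\psi(a),\psi(b)\}\le3\psi(x)\le3(\nu'-\nu)\cdot(x'-x),
\]
where the last step again uses the first exclusion.
\end{proof}

For a finite set $V\subset S^d$, call a pair $\{a,b\}\subset V$ an \emph{edge} of $V$ if there is a unit vector $\nu$ such that $\nu\cdot p$ attains its maximum over $V$ exactly at $a$ and $b$.

\begin{proposition}\label{prop:long}
Let $d\ge3$, $\kappa>0$, and $0<\delta\le1$. A $\delta$-separated set $V\subset S^d$ has at most $C_{d,\kappa}\delta^{-(2d-3)}$ edges of length at least $\kappa$.
\end{proposition}

\begin{proof}
Constants in this proof depend on $d$ and $\kappa$. Put $Q=\conv V$. For each edge $e$ of length at least $\kappa$, choose a vector $\nu_e$ as in the definition; different edges get different vectors. Mark at least $\kappa/(6\delta)$ points in the middle third of $e$, at mutual distances at least $2\delta$. Each marked point forms a contact pair with $\nu_e$.

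Partition $S^d$ into at most $C\delta^{-d}$ cells of diameter at most $\delta/12$. Say that $e$ \emph{visits} a cell if the cell contains the midpoint direction of one of these contact pairs. By \eqref{eq:separation}, each edge visits at least $\kappa/(6\delta)$ cells. It is therefore enough to show that each cell is visited by at most $C\delta^{-(d-2)}$ edges.

Fix a cell with at least two visitors, and let $x_e$ be the marked point through which $e$ visits it. By \eqref{eq:separation}, the points $x_e$ are within $\delta$ of one another, and so are the vectors $\nu_e$. Choose two of these vectors, $\nu_1$ and $\nu_2$, at the largest distance $\rho$. Then $0<\rho\le\delta\le1$, so $|\nu_1+\nu_2|\ge1$, and
\[
u=\frac{\nu_1-\nu_2}{\rho},\qquad u'=\frac{\nu_1+\nu_2}{|\nu_1+\nu_2|}
\]
are orthonormal. For a visitor $e=\{a,b\}$, \eqref{eq:flat} gives $|\nu_k\cdot(a-b)|\le3\delta\rho$ for $k=1,2$. Hence
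\[
|u\cdot(a-b)|\le6\delta,\qquad |u'\cdot(a-b)|\le6\delta,
\]
however small $\rho$ is. The unit vector $w_e=(a-b)/|a-b|$ thus lies within $C\delta$ of the $(d-2)$-sphere $S^d\cap\{u,u'\}^\perp$. We can split the visitors into $C\delta^{-(d-2)}$ groups in each of which $w_e$ varies by at most $\delta$.

Since $a$ and $b$ lie on $S^d$, they are the points $x_e+s_\pm w_e$, where
\[
s_\pm=-x_e\cdot w_e\pm\sqrt{(x_e\cdot w_e)^2+1-|x_e|^2}.
\]
The square root equals $|a-b|/2\ge\kappa/2$. Within a group, each endpoint therefore varies by at most $C\delta$. As $V$ is $\delta$-separated, a group contains at most $C$ edges.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:edges}}

\begin{proof}
Scale $P$ so that its least distance is $1$. Let $L\in[1,\Delta]$ be a power of two, and cover $P$ by $C_d(\Delta/L)^d$ balls $B(c,L)$. Every Delaunay edge with length in $[L,2L)$ has both endpoints in one of the balls $B(c,3L)$.

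The map $p\mapsto\sigma((p-c)/L)$ sends $P\cap B(c,3L)$ to a $(c_d/L)$-separated set $V\subset S^d$. By Lemma~\ref{lem:stereo}, it sends these Delaunay edges to edges of $V$ of length at least $c_d$. Proposition~\ref{prop:long} bounds their number by $C_dL^{2d-3}$. Since $d\ge4$, summing over $L$ gives
\[
N_2\le C_d\sum_L(\Delta/L)^dL^{2d-3}\le C_d\Delta^{2d-3}.
\]
For $d=4$, \eqref{eq:DS} now gives $\cD_4(\Delta)\le C(\Delta^4+\Delta^5)$. Both lower bounds are the case $q=2$ of Theorem~\ref{thm:faces}.
\end{proof}

\section{Delaunay triangulations with many faces}\label{sec:faces}

\subsection{Lifting to a cylinder}

\begin{lemma}\label{lem:cylinder}
Let $X=\{x_1,\ldots,x_m\}$ and $Y$ be disjoint finite subsets of $S^{d-2}\subset\R^{d-1}$. Let $\tau\subset Y$ be affinely independent, and suppose that an affine function $g$ vanishes on $\tau$ and is positive on $(X\cup Y)\setminus\tau$. Put
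\[
P_\theta=\{(x_j,\theta^j):1\le j\le m\}\cup(Y\times\{0\})\subset\R^d.
\]
For every $i$ and all sufficiently small $\theta>0$, the set $(\tau\times\{0\})\cup\{(x_i,\theta^i)\}$ is a Delaunay face of $P_\theta$. It has an empty ball that converges to the unit ball as $\theta\to0$.
\end{lemma}

\begin{proof}
The set is affinely independent because $\theta^i\ne0$. For $(x,s)\in\R^{d-1}\times\R$, define
\[
\Phi(x,s)=|x|^2+s^2-1-2\theta^is+\theta^{2i}\frac{g(x)}{g(x_i)}.
\]
The set $\{\Phi\le0\}$ is a ball that converges to the unit ball. On $Y\times\{0\}$, the function $\Phi$ is a positive multiple of $g$. At the other points,
\[
\Phi(x_j,\theta^j)=\theta^{2i}\left(t^2-2t+\frac{g(x_j)}{g(x_i)}\right),\qquad t=\theta^{j-i}.
\]
This vanishes for $j=i$. For $j<i$, it is positive once $\theta\le1/2$, since then $t\ge2$. For $j>i$, we have $t\le\theta$, and it is positive once $2\theta<g(x_j)/g(x_i)$.
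\end{proof}

\subsection{Proof of Theorem~\ref{thm:faces}}

Write $\Gamma_m=L^{-1}\{1,\ldots,L\}^m$, where $L$ is a positive integer.

\begin{proposition}\label{prop:construction}
Let $q\ge1$ and $d\ge2q-1$. There is $R=R_{d,q}$ such that, for every $L$, some $(RL)^{-1}$-separated set $P\subset B(0,R)\subset\R^d$ has at least $L^{q(d-q)+1}$ Delaunay faces with $q$ vertices, each with an empty ball inside $B(0,R)$.
\end{proposition}

\begin{proof}
For $q=1$, take $P=\Gamma_d$. Let $q\ge2$, and let $P'\subset\R^{d-2}$ and $R'$ be given by the case $(d-2,q-1)$. Put
\[
G=\Gamma_{d-2}+(R'+1)e_1,\qquad X=\sigma(G),\qquad Y=\sigma(P').
\]
The set $X\cup Y\subset S^{d-2}$ is $(c_d/L)$-separated. Since $G$ misses $B(0,R')$, the faces of $P'$ counted by the induction hypothesis are Delaunay faces of $P'\cup G$. By Lemma~\ref{lem:stereo}, their images satisfy the hypothesis of Lemma~\ref{lem:cylinder}. For small $\theta$, we obtain at least $L^{d-2}L^{(q-1)(d-q-1)+1}$ Delaunay faces of $P_\theta$ with $q$ vertices.

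Now stack $L$ translates:
\[
P=\bigcup_{k=1}^L\left(P_\theta+\frac kL\,e_d\right).
\]
As $\theta\to0$, the empty balls in the $k$th translate converge to the unit ball centered at $(k/L)e_d$. The distance from this center to a point of the $l$th translate converges to $\sqrt{1+(k-l)^2/L^2}$, which exceeds $1$ for $l\ne k$. Thus, for small $\theta$, all these faces are Delaunay faces of $P$. The set $P$ is $(c_d/L)$-separated once $\theta<1/(2L)$, and both $P$ and the empty balls lie in $B(0,3)$. Finally,
\[
1+(d-2)+(q-1)(d-q-1)+1=q(d-q)+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faces}]
Add $\Gamma_d+(R+1)e_1$ to the set of Proposition~\ref{prop:construction}. The empty balls stay empty. The new set has at least $L^d$ points and spread at most $C_dL$.

Delaunay faces persist under small perturbations. Indeed, the vertices of a face are affinely independent, so a small affine correction to the equation of its sphere restores equality at the moved vertices, and the strict inequalities at the other points survive. We may therefore make the set generic while at most doubling its spread. Choose $L=\lfloor c_d\Delta\rfloor$. The value $q=\lceil d/2\rceil$ gives \eqref{eq:faces}.
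\end{proof}

\section{Convex hulls of integer points}\label{sec:hull}

\subsection{Gauges and frames}

Fix $P$ as in Theorem~\ref{thm:hull}. A \emph{face} now means a nonempty proper face of $\conv P$. Let $\cA$ be the space of affine functions on $\R^d$. Inequalities between functions, and their minima and maxima, always refer to their values on $P$.

Put $\Lambda=d\cdot d!\,(2M)^d$. Every face $\tau$ has a function $w_\tau\in\cA$ such that
\begin{equation}\label{eq:witness}
w_\tau=0\ \text{on }\tau,\qquad \Lambda^{-1}\le w_\tau\le1\ \text{on }P\setminus\tau.
\end{equation}
To see this, write the equation of a facet as a determinant. With the appropriate sign, it takes integer values between $1$ and $d!\,(2M)^d$ at the points of $P$ outside the facet. Now add the equations of at most $d$ facets whose intersection is $\tau$, and divide by $\Lambda$. The upper bounds use integrality only through \eqref{eq:witness}.

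A \emph{gauge} is a function $z\in\cA$ that is positive on $P$. Its \emph{range} is $\max z/\min z$, and it defines the norm
\[
\|f\|_z=\max_{p\in P}\frac{|f(p)|}{z(p)}
\]
on $\cA$. The unit ball of this norm about $z$ is the Macbeath region at $z$ of the cone of nonnegative functions. Write $z\sim_Az'$ if $z/A\le z'\le Az$, and call $z$ and $z'$ \emph{close} if $z\sim_2z'$.

\begin{lemma}\label{lem:close}
A set of gauges $z$ with $z\sim_Ay$, for one gauge $y$, splits into at most $C_{d,A}$ sets of pairwise close gauges.
\end{lemma}

\begin{proof}
The set lies in a ball of radius $A$ of a normed space of dimension $d+1$. Split it into $C_{d,A}$ parts of $\|\cdot\|_y$-diameter at most $1/A$. Two gauges in one part satisfy $z'\le z+y/A\le2z$.
\end{proof}

Let $K\ge1$. We say that $f_1,\ldots,f_r\in\cA$ form an \emph{$r$-frame} of a face $\tau$, of \emph{quality} $K$ for the gauge $z$, if $z\le K\min z$ on $\tau$, each $f_i$ vanishes on $\tau$, and
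\begin{equation}\label{eq:frame}
0\le f_i\le Kz,\qquad \Bigl\|\sum_ic_if_i\Bigr\|_z\ge K^{-1}\max_i|c_i|\qquad(c\in\R^r).
\end{equation}
The same functions form a frame of quality $4K$ for every gauge close to $z$. Multiplying the gauge and the frame by a common positive number changes nothing.

\subsection{A packing estimate for vertices}

\begin{lemma}\label{lem:vertices}
Let $1\le r\le d$. For any gauge $z$, at most $C_{d,K}\Delta^{d-r}$ vertices have an $r$-frame of quality $K$ for $z$.
\end{lemma}

\begin{proof}
Normalize $\min z=1$. Let $Df$ be the linear part of $f\in\cA$, and give $\R^d$ the norm
\[
|v|_z=\max\{|Df(v)|:\|f\|_z\le1\}.
\]
For distinct $p,p'\in P$,
\begin{equation}\label{eq:primal}
\Delta^{-1}\le|p-p'|_z\le z(p)+z(p').
\end{equation}
For the lower bound, test with $f(x)=u\cdot(x-p)/\diam P$, where $u$ is the unit vector along $p'-p$.

Let $(f_{p,i})$ be a frame of the vertex $p$, and put $\gamma=1/(4rK^2)$. Split the vertices that have frames into $C_{d,K}$ classes, so that $\|f_{p,i}-f_{p',i}\|_z\le\gamma$ for all $i$ within each class. Fix a class and a member $p_0$, and write $f_i=f_{p_0,i}$. If $p$ and $p'$ belong to the class and $v=p'-p$, then, as in \eqref{eq:exclusions},
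\[
Df_{p,i}(v)=f_{p,i}(p')\ge0,\qquad Df_{p',i}(v)=-f_{p',i}(p)\le0.
\]
It follows that
\begin{equation}\label{eq:angles}
|Df_i(v)|\le\gamma|v|_z\qquad(1\le i\le r).
\end{equation}

Let $T=(Df_1,\ldots,Df_r):\R^d\to\R^r$. Given $c\in\R^r$, \eqref{eq:frame} provides $p\in P$ with
\[
|c\cdot T(p-p_0)|\ge K^{-1}z(p)\max_i|c_i|,
\]
and $|p-p_0|_z\le2Kz(p)$ by \eqref{eq:primal}. By duality, the image of the unit ball under $T$ contains the $\ell^1$-ball of radius $1/(2K^2)$. Hence $T$ has a linear right inverse $S$ with $|St|_z\le2K^2\sum_i|t_i|$.

By \eqref{eq:angles}, every difference $v$ of two members of the class satisfies $|STv|_z\le|v|_z/2$. The map $I-ST$ therefore sends the class injectively onto a $(2\Delta)^{-1}$-separated set of diameter at most $3K$ in $\ker T$. This space has dimension $d-r$, so a volume comparison bounds the size of the class by $C_{d,K}\Delta^{d-r}$.
\end{proof}

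\subsection{Refinement of gauges}

We will move each gauge toward the sum of a frame. The next lemma shows that few new gauges appear around a face $\rho$, unless $\rho$ has a frame with two more functions.

\begin{lemma}\label{lem:refine}
Let $0<\delta<1/2$ and $1\le r\le d$. Let $\cG$ be a family of faces that contain a face $\rho$. Suppose that each $\tau\in\cG$ has a gauge $y_\tau$ and an $r$-frame $(f_{\tau,i})$ of quality $K$ for $y_\tau$, with $\xi_\tau:=\sum_if_{\tau,i}\le y_\tau$. Suppose also that the gauges $y_\tau$ are pairwise close, and that $\rho$ has no $(r+2)$-frame of quality $9K\delta^{-2}$ for any of them. Then $\cG$ splits into at most $C_{d,K}\log(1/\delta)$ groups in each of which the gauges
\[
y'_\tau=(1-\delta)\xi_\tau+\delta y_\tau
\]
are pairwise close.
\end{lemma}

\begin{proof}
Constants in this proof depend only on $d$ and $K$. Fix a small constant $\gamma>0$. After splitting $\cG$ into $C$ parts, we may assume that there is $\tau_0\in\cG$ such that, with
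\[
y=y_{\tau_0},\qquad f_i=f_{\tau_0,i},\qquad \|\cdot\|=\|\cdot\|_y,
\]
we have $\|f_{\tau,i}-f_i\|\le\gamma$ for all $\tau$ and $i$. All the functions $f_{\tau,i}$ vanish on $\rho$ and lie between $0$ and $2y$.

Let $U$ be the span of $f_1,\ldots,f_r$, and let $g$ be one of the $f_{\tau,i}$ farthest from $U$. We claim that every $f_{\tau,i}$ is within $\delta$ of $U+\R g$. Suppose that one of them, $g'$, is not. Then $g$ is also at distance greater than $\delta$ from $U$. The inequality $\|\sum_ic_if_i+cg+c'g'\|\le1$ now gives, in turn,
\[
|c'|\le\delta^{-1},\qquad |c|\le3\delta^{-2},\qquad |c_i|\le9K\delta^{-2}.
\]
So $f_1,\ldots,f_r,g,g'$ is a frame of $\rho$ of the excluded kind. This proves the claim.

Let $\Pi:\cA\to U$ be a linear projection of norm at most $C$. By \eqref{eq:frame}, the matrix of $\Pi f_{\tau,1},\ldots,\Pi f_{\tau,r}$ in the basis $(f_i)$ is within $C\gamma$ of the identity. If $\gamma$ is small enough, there are numbers $a_{\tau,i}\in[1/2,2]$ for which $\eta_\tau=\sum_ia_{\tau,i}f_{\tau,i}$ satisfies $\Pi\eta_\tau=\xi_{\tau_0}$. Since the frames are nonnegative,
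\begin{equation}\label{eq:eta}
\tfrac12\xi_\tau\le\eta_\tau\le2\xi_\tau\le4y.
\end{equation}
Applying $I-\Pi$ and using the claim, we find $s_\tau\in\R$ with
\[
\|\eta_\tau-\xi_{\tau_0}-s_\tau(I-\Pi)g\|\le C\delta.
\]
Let $\eta_-$ and $\eta_+$ be functions $\eta_\tau$ with the least and the greatest $s_\tau$. For each $\tau$, there is then $\lambda_\tau\in[0,1]$ with
\[
|\eta_\tau-\lambda_\tau\eta_--(1-\lambda_\tau)\eta_+|\le C\delta y.
\]
The functions $\eta_\tau$ and $\eta_\pm$ are nonnegative, so this and \eqref{eq:eta} give
\[
y'_\tau\ \sim_C\ \eta_\tau+\delta y\ \sim_C\ (\lambda_\tau+\delta)\eta_-+(1-\lambda_\tau+\delta)\eta_++\delta y.
\]
Up to factors of two, the pair $(\lambda_\tau+\delta,1-\lambda_\tau+\delta)$ takes at most $C\log(1/\delta)$ values. Apply Lemma~\ref{lem:close} for each value.
\end{proof}

\begin{proposition}\label{prop:induction}
Let $q,r\ge1$ satisfy $k:=d-r-2q+2\ge0$. Let $\eps>0$ and $R\ge\Lambda$, and let $z$ be a gauge of range at most $R$. If $\cF$ is a family of faces with $q$ vertices, each having an $r$-frame of quality $K$ for $z$, then
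\[
|\cF|\le C_{d,K,\eps}R^\eps\Delta^k|\partial\cF|.
\]
\end{proposition}

\begin{proof}
We use induction on $q$, for all values of the other parameters. The case $q=1$ is Lemma~\ref{lem:vertices}, since $\partial\cF=\{\varnothing\}$ for nonempty $\cF$. Let $q\ge2$, and normalize $1\le z\le R$.

\smallskip
\noindent\textit{The gauges of a face.}
Add $w_\tau/(2K)$ to the first function of the frame of $\tau$. The result, which we denote by $(f_{\tau,i})$, is a frame of quality $2K$. By \eqref{eq:witness}, its sum $\xi_\tau$ is at least $1/(2KR)$ on $P\setminus\tau$.

Let $0<\delta<1/2$, to be chosen below, and let $J$ be the least integer with $\delta^J<1/(4KR^2)$. Define
\[
z_{\tau,j}=\xi_\tau+\delta^jz\qquad(0\le j\le J),
\]
so that $z_{\tau,j+1}=(1-\delta)\xi_\tau+\delta z_{\tau,j}$. We have $\xi_\tau\le z_{\tau,j}\le(2rK+1)z$, and $z_{\tau,j}\le K\delta^j\le K\min z_{\tau,j}$ on $\tau$. Thus $(f_{\tau,i})$ is a frame of quality $K_1=2K(2rK+1)$ for every $z_{\tau,j}$. These gauges have range at most $C_{d,K}\delta^{-1}R^3$.

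For distinct $\tau,\tau'\in\cF$, the gauges $z_{\tau,J}$ and $z_{\tau',J}$ are not close. Indeed, a point $p\in\tau'\setminus\tau$ satisfies
\begin{equation}\label{eq:last}
z_{\tau,J}(p)\ge\frac1{2KR}>2\delta^JR\ge2z_{\tau',J}(p).
\end{equation}

\smallskip
\noindent\textit{The stopping rule.}
Put $K_2=9K_1\delta^{-2}$. Stop $\tau$ at the first $j\le J$ for which some set $\tau\setminus\{x\}$, $x\in\tau$, has an $(r+2)$-frame of quality $K_2$ for $z_{\tau,j}$.

Fix $\rho\in\partial\cF$, and consider the members of $\cF$ that contain $\rho$ and are not stopped before level $j$. They split into at most $(C_{d,K}\log(1/\delta))^{j+1}$ groups in which the gauges $z_{\tau,j}$ are pairwise close. For $j=0$, this is Lemma~\ref{lem:close}. To pass from $j$ to $j+1$, remove the faces stopped at level $j$ and apply Lemma~\ref{lem:refine} to each group.

Let $N$ be the sum of these bounds over $0\le j\le J$. Since
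\[
J\le1+\frac{\log(4KR^2)}{\log(1/\delta)},
\]
we can fix $\delta$, depending only on $d$, $K$, and $\eps$, so that
\begin{equation}\label{eq:groups}
N\le CR^{\eps/2}.
\end{equation}
Here and below, $C$ depends on $d$, $K$, and $\eps$. By \eqref{eq:last}, a group at level $J$ has at most one member. Hence at most $N|\partial\cF|$ faces are never stopped.

\smallskip
\noindent\textit{The stopped faces.}
For a stopped face $\tau$, let $z_\tau$ be its gauge at the stopping level, and choose a vertex $x(\tau)$ as in the stopping rule. Let $Y$ be a maximal set of gauges $z_\tau$ of which no two are close, and choose $y(\tau)\in Y$ close to $z_\tau$. By Lemma~\ref{lem:close}, at most $C$ members of $Y$ are related by $\sim_4$ to any given gauge. Therefore $y(\tau)$ takes at most $CN$ values on the stopped faces that contain a fixed $\rho\in\partial\cF$.

For $y\in Y$ and $x\in P$, put
\[
\cF_{y,x}=\{\tau\setminus\{x\}:\tau\text{ is stopped},\ y(\tau)=y,\ x(\tau)=x\}.
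\]
Its members have $q-1$ vertices and have $(r+2)$-frames of quality $4K_2$ for $y$. Replacing $(q,r)$ by $(q-1,r+2)$ does not change $k$. The induction hypothesis, with $CR^3$ in place of $R$ and $\eps/6$ in place of $\eps$, gives
\[
|\cF_{y,x}|\le CR^{\eps/2}\Delta^k|\partial\cF_{y,x}|.
\]
If $\pi\in\partial\cF_{y,x}$, then $\rho=\pi\cup\{x\}$ belongs to $\partial\cF$ and lies in a stopped face $\tau$ with $y(\tau)=y$. A given $\rho$ allows at most $q-1$ choices of $x$ and at most $CN$ choices of $y$. Hence
\[
\sum_{y,x}|\partial\cF_{y,x}|\le CN|\partial\cF|.
\]
The number of stopped faces is $\sum_{y,x}|\cF_{y,x}|$, and \eqref{eq:groups} completes the induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hull}}

\begin{proof}
For the constant gauge $z=1$, the function $w_\tau/\max w_\tau$ is a $1$-frame of $\tau$ of quality $1$. Proposition~\ref{prop:induction}, with $r=1$, $R=\Lambda$, and $\eps/d$ in place of $\eps$, gives \eqref{eq:shadow}. Since
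\[
\sum_{i=1}^q(d-2i+1)=q(d-q),
\]
iterating \eqref{eq:shadow} with a smaller $\eps$ bounds the number of faces with $q\le d/2$ vertices by $C_{d,\eps}M^\eps\Delta^{q(d-q)}$. The Dehn--Sommerville relations now give \eqref{eq:hull}. Optimality follows from the next proposition with $L=\lfloor c_d\Delta\rfloor$.
\end{proof}

\begin{proposition}\label{prop:sharpness}
For $d\ge2$ and every large integer $L$, there is a generic set in $\Z^d$ with coordinates bounded by $L^{C_d}$ and spread at most $C_dL$, whose convex hull has at least $L^{\lfloor d^2/4\rfloor}$ faces.
\end{proposition}

\begin{proof}
All constants depend only on $d$. Let $x_1,\ldots,x_{d-1}$ be the coordinates on $\R^{d-1}$, and let $x_0$ be the constant function $1$. Put $q=\lfloor d/2\rfloor$ and, for $1\le i\le q$,
\[
m_i=d+1-2i,\qquad \ell_i=x_{m_i-1},\qquad \mu_i=x_{m_i}.
\]
List the points of $\{1,\ldots,L\}^{m_i}\times\{0\}\subset\R^{d-1}$ as $g_1,g_2,\ldots$, and let $A_i$ consist of the points
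\[
g_j+jL^{-d-2}\ell_i(g_j)e_{m_i}.
\]
Each point has moved by at most $L^{-2}$, so $A=\bigcup_iA_i$ is $\frac12$-separated. On $A_i$, the ratio $t=\mu_i/\ell_i$ is a fraction with denominator at most $L$, plus $jL^{-d-2}\le L^{-3}$. Its values at distinct points therefore differ by at least $L^{-d-2}$. Also $\ell_i\ge1$ on $A_i$, while $\ell_i$ and $\mu_i$ vanish on $A_k$ for $k>i$.

Let $\eta=L^{-C_0}$, with $C_0$ large, and define $h=\eta^i\mu_i^2/\ell_i$ on $A_i$. Choose any points $a_i\in A_i$, $1\le i\le q$, and write $t_i=\mu_i(a_i)/\ell_i(a_i)$. Define affine functions by $G_{q+1}=0$ and
\[
G_i=G_{i+1}+\eta^i(2t_i\mu_i-t_i^2\ell_i)-\frac{G_{i+1}(a_i)}{\ell_i(a_i)}\,\ell_i.
\]
The coefficients of $G_i$ are at most $L^C\eta^i$ in absolute value, with $C$ independent of $C_0$. On $A_i$, we have $G_1=G_i$ and
\[
h-G_1=\eta^i\ell_i\,(t-t_i)^2-G_{i+1}+\frac{G_{i+1}(a_i)}{\ell_i(a_i)}\,\ell_i.
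\]
This vanishes at $a_i$. At the other points of $A_i$, it is at least $\eta^i(L^{-2d-4}-L^C\eta)\ge\eta^{q+1}$. Thus the function $x_d-G_1$ is nonnegative on $\widehat A=\{(a,h(a)):a\in A\}$ and vanishes there exactly above $a_1,\ldots,a_q$. There are $L^{m_1+\cdots+m_q}=L^{\lfloor d^2/4\rfloor}$ choices of these points. Since $0\le h\le1$, the spread of $\widehat A$ is at most $CL$.

It remains to make the set integral and generic. The matrix $(\ell_k(a_i))$ is triangular, its diagonal entries are at least $1$, and all its entries are at most $2L$. Its inverse has norm at most $L^C$. Move each point of $\widehat A$ by at most $\zeta=L^{-C_1}$, where $C_1$ is large in terms of $C_0$. Adding to $x_d-G_1$ a combination of the $\ell_k$, with coefficients at most $L^C\zeta$ in absolute value, restores its $q$ zeros and keeps it positive at the other points. So all these faces persist.

Choose the moved points one at a time in $L^{-C_2}\Z^d$, where $C_2$ is an integer that is large in terms of $C_1$. To keep the set generic, each choice must avoid at most $L^C$ hyperplanes and spheres. Each of these contains a fraction at most $CL^{C_1-C_2}$ of the available grid points, so a choice exists. Multiply the resulting set by $L^{C_2}$.
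\end{proof}

\subsection{Delaunay triangulations of integer points}

\begin{corollary}\label{cor:delaunay}
Let $d\ge4$ and $\eps>0$. A generic set $P\subset\Z^d\cap[-M,M]^d$ of spread at most $\Delta$ has at most
\[
C_{d,\eps}M^\eps\Delta^{\lfloor(d+1)^2/4\rfloor-1}
\]
Delaunay faces. Some such sets, with $M\le\Delta^{C_d}$, have at least $c_d\Delta^{\lfloor d^2/4\rfloor}$ Delaunay faces. In particular, for $d\ge5$, \eqref{eq:conjecture} fails even for coordinates with $O(\log\Delta)$ bits.
\end{corollary}

\begin{proof}
Every proper face of the convex hull of a generic set is a Delaunay face, so the lower bound is contained in Theorem~\ref{thm:hull}.

For the upper bound, fix $p_0\in P$, put $H=\lceil\diam P\rceil$, and apply the map
\[
p\longmapsto\bigl(H(p-p_0),\,|p-p_0|^2\bigr)\in\Z^{d+1}.
\]
The image is in general position, has spread at most $2\Delta$, and has coordinates bounded by $C_dM^2$. Delaunay faces of $P$ become faces of its convex hull. By \eqref{eq:shadow} in dimension $d+1$,
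\[
N_q\le C_{d,\eps}M^{\eps/d}\Delta^{d+2-2q}N_{q-1}\qquad(3\le q\le\lceil d/2\rceil).
\]
Theorem~\ref{thm:edges} gives $N_2\le C_d\Delta^{2d-3}$, and therefore
\[
N_q\le C_{d,\eps}M^\eps\Delta^{q(d+1-q)-1}\qquad(2\le q\le\lceil d/2\rceil).
\]
Since $N_1\le C_d\Delta^d$, the result follows from \eqref{eq:DS}.
\end{proof}

\end{document}
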